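# Linear Opinion Pooling on General Agendas: An Exact Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the aggregation of probabilities assigned to an agenda of logically connected events, which need not form an algebra. Dietrich and List (2017) show that independence and consensus preservation force linear pooling if the agenda is path-connected and contains a partition into at least three events. They leave open which condition should replace the second assumption. We identify it. Call an agenda *weakly partitional* if, conditional on some of its events, there is a list of possible events of which fewer than half can occur together. Linear pooling is forced if and only if the agenda is path-connected and weakly partitional. For at least three individuals, the same two conditions characterize the agendas on which every independent and consensus-preserving randomized rule for yes/no judgments is a random dictatorship. This is the counterpart for lotteries of the theorem of Dokow and Holzman (2010). Their condition of non-affineness turns out to be strictly weaker than the condition needed for linearity.

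## 1. Introduction

A panel of experts is often asked for the probabilities of a few events rather than for a complete distribution. A medical board may assess several symptoms and diagnoses, and a central bank committee may assess a recession, a rate increase and a fall in employment. The events under review form the *agenda*. They are logically connected, but their unions and intersections are usually not under review. A *pooling function* turns the members' probabilities into collective probabilities that respect the logical connections.

Two requirements are standard. *Independence* says that the collective probability of an event depends only on the individual probabilities of that event. *Consensus preservation* says that an event of which everyone is certain receives probability one. When the agenda is an algebra with at least three atoms, the only such pooling functions are weighted averages (Aczél and Wagner, 1980; McConway, 1981). This is the main axiomatic argument for linear pooling, so it matters which agendas it covers.

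Dietrich and List (2017) give a partial answer. Linearity follows if the agenda is *path-connected*, meaning that any two contingent events are linked by conditional entailments, and *partitional*, meaning that it contains a partition into at least three events. For finite agendas they show that path-connectedness is necessary. Partitionality cannot simply be dropped, but they do not obtain an exact substitute for it. They suggest non-affineness, the condition that plays this role for yes/no judgments, as a candidate.

We determine the exact substitute. Three mutually exclusive events cannot each have probability one half. Neither can five events arranged in a ring in which neighbours exclude each other, since at most two of them occur. We call an agenda *weakly partitional* if it contains an obstruction of this kind, possibly after conditioning on some of its events.

Our main result is that independence and consensus preservation force linear pooling if and only if the agenda is path-connected and weakly partitional (Theorem 2). If all events must be treated alike, path-connectedness is replaced by the weaker condition of non-simplicity (Theorem 1). The results hold for every finite agenda, and for every infinite agenda when probabilities are finitely additive.

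The proof rests on an amplification argument. On a path-connected agenda, any nonlinear rule yields a cubic transformation that preserves coherence and moves every uncertain probability towards one half. Iterating it shows that one half can be assigned to all uncertain events at once, which is exactly what weak partitionality forbids. Hence there is a dichotomy on such agendas. Either every rule is linear, or it is coherent to answer "one half" whenever the panel is not unanimously certain.

We next let individuals report yes/no judgments and let the group choose a lottery over consistent judgments. With two individuals, path-connectedness alone characterizes random dictatorship (Theorem 3). With three or more, weak partitionality is needed as well (Theorem 4). Table 1 collects the results.

**Table 1.** When independence and consensus preservation force the classical rule.

| Reports | Outcome | Individuals | Forced rule | Exact agenda condition | Result |
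|---|---|---|---|---|---|
| Probabilities | Probabilities, neutral rule | $n\ge2$ | Linear | Non-simple, weakly partitional | Theorem 1 |
| Probabilities | Probabilities | $n\ge2$ | Linear | Path-connected, weakly partitional | Theorem 2 |
| Yes/no | Lottery | $n=2$ | Random dictatorship | Path-connected | Theorem 3 |
| Yes/no | Lottery | $n\ge3$ | Random dictatorship | Path-connected, weakly partitional | Theorem 4 |

Finally, we compare weak partitionality with other conditions. The agenda of pairwise comparisons is path-connected and non-affine from three alternatives on, but weakly partitional only from six on (Proposition 1). So non-affineness is not the right substitute. On finite path-connected agendas, weak partitionality also determines whether all randomized rules are mixtures of deterministic ones (Proposition 2). The lists in its definition cannot be bounded in length (Proposition 3).

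### 1.1 Related Literature

The classical theory of pooling works with algebras of events and is surveyed by Genest and Zidek (1986). The closest work to ours is Dietrich and List (2017), whose model we use. Under stronger consensus requirements they obtain exact agenda conditions, and Gordienko et al. (2025) adapt one of these results to a dynamic setting. Our concern is the basic requirement of consensus preservation. The link between path-connectedness and neutrality is due to Dietrich and List, and we reprove it to cover both kinds of reports.

A second strand studies deterministic aggregation of yes/no judgments (Wilson, 1975; List and Pettit, 2002; Dietrich and List, 2007; Nehring and Puppe, 2010). Dokow and Holzman (2010) prove that independence and unanimity force dictatorship, for every number of individuals, exactly on the finite agendas that are path-connected and non-affine. Path-connectedness is also known there as total blockedness. The two-person rule in Lemma 7 comes from this literature.

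A third strand introduces chance into Arrow's model. Barberà and Sonnenschein (1978) show that coalitional power is then subadditive, and McLennan (1980) shows that it is additive with six or more alternatives. Barberà and Valenciano (1983) allow probabilistic reports as well. These papers concern the preference agenda only. Theorem 4 covers all agendas, and it traces McLennan's threshold to the fact that the smallest partial orders of dimension three have six elements.

Two of our tools have precedents elsewhere. Conditions on lists with repetitions are familiar from comparative probability (Scott, 1964). Iterating a polynomial obtained from independent draws is the amplification method of Moore and Shannon (1956) and Valiant (1984), which we use to push probabilities towards one half rather than away from it.

### 1.2 Organization of the paper

Section 2 sets up the model. Section 3 treats pooling functions and Section 4 treats randomized rules. Section 5 discusses the preference agenda, mixtures of deterministic rules and the scope of the results. The Appendix contains the proofs of Propositions 2 and 3.

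## 2. Preliminaries

Let $N=\{1,\dots,n\}$, with $n\ge2$, be the set of individuals, and let $\Omega$ be a set of worlds. An event $A\subseteq\Omega$ is *contingent* if $A\neq\emptyset,\Omega$. An **agenda** $X$ is a set of events that is closed under complementation and contains a contingent event.

A **condition** is an intersection of finitely many events of $X$, where the empty intersection is $\Omega$. A finite set $Y\subseteq X$ is *consistent* if $\bigcap Y\ne\emptyset$. It is *minimally inconsistent* if it is inconsistent and all its proper subsets are consistent.

**Definition 1.** A function $P:X\to[0,1]$ is **coherent** if, for every finite $Y\subseteq X$, there is a finitely supported probability $\mu$ on $\Omega$ with $P(A)=\mu(A)$ for all $A\in Y$.

Let $\mathcal P$ be the set of coherent functions. A *judgment* is a coherent function with values in $\{0,1\}$, and $\mathcal J$ is the set of judgments. A world $\omega$ defines the judgment $\delta_\omega(A)=1_A(\omega)$.

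*Remark 1.* For finite $X$, the coherent functions are the restrictions to $X$ of probability measures, as in Dietrich and List (2017). In general, coherence on a finite $Y$ means membership in the convex hull of finitely many 0/1 vectors. Hence $\mathcal P$ is convex and closed under pointwise limits.

A **pooling function** is a map $F:\mathcal P^n\to\mathcal P$. A **randomized rule** is a map $F:\mathcal J^n\to\mathcal P$, where a lottery over judgments is represented by the probabilities with which it accepts the events. We use *rule* for either object. Put $L=[0,1]$ for pooling functions and $L=\{0,1\}$ for randomized rules. We write $F_A(P_N)$ for the collective probability of $A$ at the profile $P_N=(P_1,\dots,P_n)$, and $\mathbf 0,\mathbf 1$ for the constant vectors in $L^n$.

**Definition 2.** A rule $F$ is

1. **independent** if for each $A\in X$ there is $D_A:L^n\to[0,1]$ such that $F_A(P_N)=D_A(P_1(A),\dots,P_n(A))$ at all profiles;
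2. **neutral** if it is independent and one function $D$ serves for all events;
3. **consensus-preserving** if $F_A(P_N)=1$ whenever $P_i(A)=1$ for all $i$;
4. **linear** if there are weights $w_i\ge0$ with $\sum_iw_i=1$ such that $F_A(P_N)=\sum_iw_iP_i(A)$ for all events and profiles.

A linear randomized rule is called **random dictatorial**.

If $A$ is contingent, choose $\omega\in A$ and $\omega'\notin A$. For $a\in L^n$, the profile
$$P_i=a_i\delta_\omega+(1-a_i)\delta_{\omega'}\qquad(i\in N)\tag{1}$$
belongs to the domain of the rule and assigns the vector $a$ to $A$. So $D_A$ is uniquely determined.

We now recall the agenda conditions from the literature. An event $A\in X$ *conditionally entails* $B\in X$, written $A\vdash^*B$, if some condition $C$ satisfies
$$\emptyset\neq A\cap C\subseteq B\qquad\text{and}\qquad B^c\cap C\ne\emptyset .$$

**Definition 3.** The agenda $X$ is

1. **path-connected** if any contingent $A,B\in X$ are joined by a chain $A\vdash^*\cdots\vdash^*B$;
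2. **simple** if every minimally inconsistent set has at most two elements;
3. **partitional** if it contains a partition of $\Omega$ into at least three nonempty events.

For finite $X$, choose one event from each complementary pair and let $W$ be the set of 0/1 vectors that the worlds induce on these events. The agenda is **affine** if $W$ is closed under sums of three vectors modulo 2.

*Remark 2.* If $A$ and $B$ are distinct members of a minimally inconsistent set $Z$, then $A\vdash^*B^c$. To see this, take $C=\bigcap(Z\setminus\{A,B\})$.

**Lemma 1.** *Every path-connected agenda is non-simple.*

*Proof.* Join a contingent event to its complement. Not every link of the chain can be an inclusion, so some link $A\vdash^*B$ has $A\cap B^c\ne\emptyset$. Let $C=\bigcap Y$ be its condition. The set $Y\cup\{A,B^c\}$ is inconsistent, whereas $Y\cup\{A\}$ and $Y\cup\{B^c\}$ are consistent. A minimally inconsistent subset therefore contains the two distinct events $A$ and $B^c$. Since these are consistent with each other, it contains a third event. ∎

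## 3. Characterization of Linear Pooling

We begin with the new agenda condition.

**Definition 4.** The agenda $X$ is **weakly partitional** if there are a condition $C$ and a list $A_1,\dots,A_r\in X$, with $r\ge1$ and repetitions allowed, such that

1. $A_j\cap C\neq\emptyset$ for every $j$, and
2. every world in $C$ belongs to $A_j$ for fewer than $r/2$ indices $j$.

We call $(C;A_1,\dots,A_r)$ a *witness*.

**Example 1.** A partitional agenda is weakly partitional: take $C=\Omega$ and three cells of the partition.

A finite affine agenda is not weakly partitional. A nonempty condition corresponds to an affine subspace of $W$ over the two-element field, and an event that meets the condition contains at least half of this subspace. By averaging, some world in the condition belongs to at least half of the listed events. Thus, for finite agendas,
$$\text{partitional}\ \Longrightarrow\ \text{weakly partitional}\ \Longrightarrow\ \text{non-affine}.$$
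Proposition 1 will show that both implications are strict, even among path-connected agendas. □

The definition has a probabilistic meaning. For $P\in\mathcal P$, define its *flattening* by
$$P^\flat(A)=\begin{cases}P(A)&\text{if }P(A)\in\{0,1\},\\ 1/2&\text{otherwise.}\end{cases}$$

**Lemma 2.** *The function $P^\flat$ is coherent for every $P\in\mathcal P$ if and only if $X$ is not weakly partitional.*

*Proof.* (*Only-if part*) Suppose $(C;A_1,\dots,A_r)$ is a witness, with $C=\bigcap Y$. Choose $\omega_j\in A_j\cap C$ and put $P=\frac1r\sum_j\delta_{\omega_j}$. Then $P^\flat=1$ on $Y$, and $P^\flat(A_j)\ge1/2$ for every $j$. If $P^\flat$ were coherent, some probability on $C$ would make the expected number of listed events at least $r/2$. This contradicts Definition 4.

(*If part*) Fix $P\in\mathcal P$ and a finite $Y\subseteq X$, which we may assume closed under complementation. Let $\mu$ represent $P$ on $Y$, and put
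$$C=\bigcap\{A\in Y:P(A)=1\},\qquad U=\{A\in Y:0<P(A)<1\}.$$
Since $\mu(C)=1$, every event in $U$ meets $C$. If $U$ is empty, $\mu$ already represents $P^\flat$ on $Y$.

Otherwise, consider the zero-sum game in which a maximizer picks $\omega\in C$, a minimizer picks $A\in U$, and the payoff is $1_A(\omega)$. Worlds that agree on $U$ can be identified, so the game is finite. If its value were below $1/2$, the minimizer would have a mixed strategy with rational probabilities that keeps the payoff below $1/2$ at every world of $C$. Clearing denominators would give a witness.

The minimax theorem therefore gives a finitely supported probability $\nu$ on $C$ with $\nu(A)\ge1/2$ for all $A\in U$. As $U$ is closed under complementation, these are equalities. Hence $\nu$ represents $P^\flat$ on $Y$. ∎

### 3.1 Admissible numbers

In this subsection we reduce the study of neutral rules to a single parameter. We first record how to pass from worlds to coherent functions.

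**Lemma 3.** *Let $g_A:\{0,1\}^k\to[0,1]$ be given for each $A\in X$, and let $\hat g_A$ be its multilinear extension. Suppose that*
$$A\mapsto g_A(1_A(\omega_1),\dots,1_A(\omega_k))$$
*is coherent for all worlds $\omega_1,\dots,\omega_k$. Then $A\mapsto\hat g_A(P_1(A),\dots,P_k(A))$ is coherent for all $P_1,\dots,P_k\in\mathcal P$.*

*Proof.* Fix a finite $Y\subseteq X$ and let $\mu_l$ represent $P_l$ on $Y$. Draw $\omega_l$ from $\mu_l$, independently for $l=1,\dots,k$. The expectation of the displayed function is a finite convex combination of coherent functions. Its value at $A\in Y$ is $\hat g_A(P_1(A),\dots,P_k(A))$. ∎

Let $t=(\omega_1,\omega_2,\omega_3)$ be a triple of worlds, not necessarily distinct, and let $\alpha\in[0,1]$. Define
$$Q_t^\alpha(A)=0,\quad\alpha,\quad1-\alpha,\quad1$$
according as $\omega_k\in A$ for zero, one, two or three indices $k$.

**Definition 5.** A number $\alpha\in[0,1]$ is **admissible** if $Q^\alpha_t$ is coherent for every triple $t$.

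The number $1/3$ is always admissible, because $Q_t^{1/3}$ is the average of the three judgments $\delta_{\omega_k}$. Define
$$\begin{aligned}\phi_\alpha(p)&=3\alpha\,p(1-p)^2+3(1-\alpha)\,p^2(1-p)+p^3\\&=p+(3\alpha-1)\,p(1-p)(1-2p).\end{aligned}$$
Lemma 3, applied with three copies of the same $P$, gives
$$\alpha\text{ admissible and }P\in\mathcal P\quad\Longrightarrow\quad\phi_\alpha\circ P\in\mathcal P.\tag{2}$$

The next lemma is the central step. It shows that non-simplicity and weak partitionality bound the admissible numbers from opposite sides.

**Lemma 4.**

1. *If $X$ is non-simple, every admissible number is at least $1/3$. If $X$ is simple, $0$ is admissible.*
2. *If $X$ is weakly partitional, every admissible number is at most $1/3$. If $X$ is not weakly partitional, $1/2$ is admissible.*

*Proof.* For (1), let $\{Z_1,\dots,Z_r\}$ be minimally inconsistent with $r\ge3$. For $k=1,2,3$, choose $\omega_k\in\bigcap_{l\ne k}Z_l$. Then $\omega_k\notin Z_k$. At this triple, $Q_t^\alpha(Z_l^c)$ equals $\alpha$ for $l\le3$ and $0$ for $l>3$. The events $Z_l^c$ cover $\Omega$, so coherence implies $3\alpha\ge1$.

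Now suppose $X$ is simple. The function $Q_t^0$ accepts the events that contain a majority of the triple, and so accepts exactly one event of each complementary pair. Any two accepted events share a world. Hence the accepted events contain no minimally inconsistent set, and $Q_t^0$ is coherent.

For (2), suppose some $\alpha>1/3$ is admissible. We have
$$\phi_\alpha(p)-\tfrac12=\left(p-\tfrac12\right)\bigl[1-2(3\alpha-1)\,p(1-p)\bigr].\tag{3}$$
Fix $p_0\in(0,1)$ and put $p_{k+1}=\phi_\alpha(p_k)$. Since $0<3\alpha-1\le2$, the bracket in (3) lies in $[0,1)$ for every $p\in(0,1)$. Thus $|p_k-\frac12|$ is nonincreasing, and $p_k(1-p_k)\ge p_0(1-p_0)$. It follows that
$$\left|p_k-\tfrac12\right|\le\tfrac12\bigl[1-2(3\alpha-1)\,p_0(1-p_0)\bigr]^k\longrightarrow0 .$$
Also, $\phi_\alpha$ fixes $0$ and $1$.

Take any $P\in\mathcal P$. By (2), applying $\phi_\alpha$ repeatedly to $P$ gives a sequence of coherent functions. We have just shown that this sequence converges pointwise to $P^\flat$, so $P^\flat$ is coherent by Remark 1. By Lemma 2, $X$ is not weakly partitional.

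Conversely, if $X$ is not weakly partitional, then $Q_t^{1/2}=(Q_t^{1/3})^\flat$ is coherent for every $t$, again by Lemma 2. ∎

We now show that every neutral rule produces admissible numbers.

**Lemma 5.** *Let $F$ be a neutral and consensus-preserving rule with function $D:L^n\to[0,1]$.*

1. *We have $D(\mathbf 1)=1$ and $D(\mathbf 1-a)=1-D(a)$ for all $a\in L^n$.*
2. *If $a,b,c\in L^n$ and $a+b+c=\mathbf 1$, then $\frac13\bigl(D(a)+D(b)+D(c)\bigr)$ is admissible.*
3. *If $1/3$ is the only admissible number, then $F$ is linear.*

*Proof.* Part (1) follows by evaluating $F$ on a contingent event and its complement at the profile (1). In particular, $D(\mathbf 0)=0$.

For (2), let $\alpha$ be the stated average and fix $t=(\omega_1,\omega_2,\omega_3)$. Consider the profile
$$P_i=a_i\delta_{\omega_1}+b_i\delta_{\omega_2}+c_i\delta_{\omega_3}\qquad(i\in N)$$
and the two profiles obtained by permuting the worlds cyclically. When $L=\{0,1\}$, these are profiles of judgments. Let $Q$ be the average of the three outcomes, which is coherent.

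If $\omega_k\in A$ for exactly one index $k$, the three outcomes give $A$ the probabilities $D(a),D(b),D(c)$ in some order. Hence $Q(A)=\alpha$. If this holds for exactly two indices, passing to the complement gives $Q(A)=1-\alpha$. In the two remaining cases, $Q(A)$ is $D(\mathbf 0)=0$ or $D(\mathbf 1)=1$. Thus $Q=Q_t^\alpha$.

For (3), let $a$, $b$ and $a+b$ belong to $L^n$, and put $c=\mathbf 1-a-b$. Parts (1) and (2) give
$$D(a)+D(b)=1-D(c)=D(a+b).$$
Hence $D(a)=\sum_iD(a_ie_i)$, where $e_i$ is the $i$th unit vector. Put $w_i=D(e_i)$. Then $w_i\ge0$ and $\sum_iw_i=1$, which finishes the proof when $L=\{0,1\}$.

When $L=[0,1]$, the function $u\mapsto D(ue_i)$ is additive and nonnegative, and therefore nondecreasing. It equals $w_iu$ at rational $u$, and by monotonicity it does so everywhere. ∎

### 3.2 Neutral pooling functions

Write $\bar P=\frac1n\sum_iP_i$. For an admissible $\alpha$, define
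$$F^\alpha(P_N)=\phi_\alpha\circ\bar P .$$
By (2), this is a pooling function, and it is neutral and consensus-preserving. If $\alpha\ne1/3$, it is not linear. Indeed, when everyone gives a contingent event probability $1/4$, it returns $\phi_\alpha(1/4)\ne1/4$.

**Theorem 1.** *Let $n\ge2$. Every neutral and consensus-preserving pooling function is linear if and only if $X$ is non-simple and weakly partitional.*

*Proof.* (*If part*) By Lemma 4, the only admissible number is $1/3$. Lemma 5 gives linearity.

(*Only-if part*) By Lemma 4, $F^0$ is a counterexample if $X$ is simple, and $F^{1/2}$ is a counterexample if $X$ is not weakly partitional. ∎

### 3.3 Independent pooling functions

To dispense with neutrality, we use two lemmas that follow known arguments (Dokow and Holzman, 2010; Nehring and Puppe, 2010; Dietrich and List, 2017).

**Lemma 6.** *If $X$ is path-connected, every independent and consensus-preserving rule is neutral.*

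*Proof.* Suppose $A\vdash^*B$ with condition $C=\bigcap Y$. Choose $\omega\in A\cap C$ and $\omega'\in B^c\cap C$. Then $\omega\in B$ and $\omega'\notin A$. At the profile (1), individual $i$ gives probability $a_i$ to both $A$ and $B$, and probability one to every event in $Y$.

The outcome is coherent and gives probability one to every event in $Y$. Since $A\cap C\subseteq B$, we get $D_A(a)\le D_B(a)$. By path-connectedness, all contingent events have the same function $D$. As $D(\mathbf 1)=1$ and $D(\mathbf 0)=0$, this function also serves for $\Omega$ and $\emptyset$ if they belong to $X$. ∎

**Lemma 7.** *If $X$ is not path-connected, there is an independent and consensus-preserving pooling function whose restriction to $\mathcal J^n$ is not neutral.*

*Proof.* Choose a contingent event from which some contingent event cannot be reached by a chain of conditional entailments. Let $X_1$ be the set of contingent events reachable from it, and let $X_2$ contain the other contingent events. Both sets are nonempty, and no event in $X_1$ conditionally entails an event in $X_2$.

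Given worlds $\omega_1$ and $\omega_2$, accept $A\in X$ in exactly the following cases:

- $A$ contains both worlds;
- $A$ contains only $\omega_1$, and $A\in X_1$;
- $A$ contains only $\omega_2$, and $A^c\in X_2$.

Exactly one event of each complementary pair is accepted. Suppose the accepted events contain a minimally inconsistent set $Z$. Some $A\in Z$ excludes $\omega_2$, so $\omega_1\in A$ and $A\in X_1$. Some $B\in Z$ excludes $\omega_1$, so $B\neq A$ and $B^c\in X_2$. Remark 2 gives $A\vdash^*B^c$, a contradiction. The accepted events therefore form a judgment.

By Lemma 3, the functions
$$D_A(p)=p_1p_2+1_{\{A\in X_1\}}\,p_1(1-p_2)+1_{\{A^c\in X_2\}}\,(1-p_1)p_2$$
define a pooling function. It is independent and consensus-preserving. Finally, $D_A(e_1)$ equals $1$ for $A\in X_1$ and $0$ for $A\in X_2$. ∎

We can now prove the main result.

**Theorem 2.** *Let $n\ge2$. Every independent and consensus-preserving pooling function is linear if and only if $X$ is path-connected and weakly partitional.*

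*Proof.* (*If part*) Such a pooling function is neutral by Lemma 6, and $X$ is non-simple by Lemma 1. Theorem 1 applies.

(*Only-if part*) If $X$ is not path-connected, Lemma 7 gives a pooling function with both properties that is not neutral, and hence not linear. If $X$ is not weakly partitional, $F^{1/2}$ is a counterexample. ∎

*Remark 3.* On a path-connected agenda, one rule decides the matter. Consider the *flat rule* $P_N\mapsto\bar P^\flat$, which gives probability $1/2$ to every event on which the individuals are not unanimously certain. By Lemma 2 and Theorem 2, a nonlinear, independent and consensus-preserving pooling function exists if and only if the flat rule is coherent at every profile.

Regularity assumptions do not change this boundary. The rule $F^{1/2}$ is anonymous and polynomial. It is also strictly increasing in each individual's probability, because
$$\phi'_{1/2}(p)=1+\tfrac12(1-6p+6p^2)\ge\tfrac34 .$$

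*Remark 4.* By Lemma 4, $X$ is weakly partitional if and only if $Q_t^{1/2}$ is incoherent for some triple $t$. For a finite agenda given by the list $W$, this can be decided by at most $|W|^3$ linear feasibility problems, and hence in polynomial time.

## 4. Characterization of Random Dictatorship

We now turn to yes/no reports. Lemmas 5 and 6 were proved for both kinds of rules. The answer depends on the number of individuals, because only three or more can be split into three nonempty groups.

### 4.1 The case $n=2$

**Theorem 3.** *Let $n=2$. Every independent and consensus-preserving randomized rule is random dictatorial if and only if $X$ is path-connected.*

*Proof.* (*If part*) By Lemma 6, the rule is neutral. Lemma 5(1) gives $D(0,0)=0$, $D(1,1)=1$ and $D(1,0)+D(0,1)=1$. So the rule is random dictatorial with weights $D(1,0)$ and $D(0,1)$.

(*Only-if part*) This follows from Lemma 7. ∎

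### 4.2 The general case $n\ge3$

**Theorem 4.** *Let $n\ge3$. Every independent and consensus-preserving randomized rule is random dictatorial if and only if $X$ is path-connected and weakly partitional.*

*Proof.* (*If part*) By Lemma 6, the rule is neutral. By Lemmas 1 and 4, the only admissible number is $1/3$. Lemma 5(3) shows that the rule is random dictatorial.

(*Only-if part*) Path-connectedness is necessary by Lemma 7. If $X$ is not weakly partitional, Lemma 2 shows that the flat rule restricted to $\mathcal J^n$ is a randomized rule. It is independent and consensus-preserving, and it has $D(e_i)=1/2$ for every $i$. These numbers sum to $n/2>1$, so the rule is not random dictatorial. ∎

## 5. Discussions

### 5.1 The preference agenda

Let $\Omega$ be the set of strict rankings of $m\ge3$ alternatives. The *preference agenda* consists of the events $[a\succ b]$ for distinct alternatives $a$ and $b$.

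For distinct $a,b,c$, we have $[a\succ b]\vdash^*[a\succ c]$ given $[b\succ c]$, and $[a\succ b]\vdash^*[c\succ b]$ given $[c\succ a]$. These steps connect all ordered pairs, so the agenda is path-connected. It is non-affine, because the sum modulo 2 of three rankings that form a Condorcet cycle is cyclic. It is not partitional, because two of its events are disjoint only when they are complementary.

**Proposition 1.** *The preference agenda is weakly partitional if and only if $m\ge6$. Consequently, independence and consensus preservation force linear pooling on it if and only if $m\ge6$.*

*Proof.* Suppose $m\ge6$. We use the standard example of Dushnik and Miller (1941). Choose distinct alternatives $a_1,a_2,a_3,b_1,b_2,b_3$ and put
$$C=\bigcap_{i\ne j}[b_j\succ a_i],\qquad A_i=[a_i\succ b_i]\quad(i=1,2,3).$$
If $\{i,j,k\}=\{1,2,3\}$, any ranking with $b_j\succ b_k\succ a_i\succ b_i\succ a_j\succ a_k$ belongs to $A_i\cap C$. No ranking in $C$ belongs to both $A_i$ and $A_j$, since it would contain the cycle $a_i\succ b_i\succ a_j\succ b_j\succ a_i$. Thus $(C;A_1,A_2,A_3)$ is a witness.

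Suppose $m\le5$. A nonempty condition $C$ is the set of linear extensions of a partial order. Every partial order on at most five elements is the intersection of two of its linear extensions (Hiraguchi, 1951). Call these $\omega$ and $\omega'$. If $[a\succ b]$ meets $C$, the partial order does not put $b$ above $a$, so at least one of $\omega,\omega'$ ranks $a$ above $b$. In any list of events that meet $C$, one of these two rankings therefore belongs to at least half. Hence there is no witness.

The last assertion follows from Theorem 2. ∎

For $m=3,4,5$, the agenda is path-connected and non-affine, yet it admits nonlinear pooling. This rules out the substitute suggested by Dietrich and List. For $m\ge6$, Theorem 4 recovers the additivity of coalitional power that McLennan (1980) found for random rankings.

### 5.2 Connection with Dokow and Holzman (2010) and mixtures of deterministic rules

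A randomized rule is *deterministic* if its outcomes are judgments. Dokow and Holzman (2010) prove that, on a finite, path-connected and non-affine agenda, every independent and consensus-preserving deterministic rule is a dictatorship.

Theorem 4 splits these agendas in two. On the weakly partitional ones, a lottery can only choose the dictator. On the others, lotteries permit new rules. The next result extends this distinction to affine agendas.

**Proposition 2.** *Let $X$ be finite and path-connected. The following are equivalent.*

1. *For every $n\geq 2$, every independent and consensus-preserving randomized rule is a convex combination of deterministic rules with these two properties.*
2. *$X$ is weakly partitional.*

The proof is in Appendix A.

### 5.3 The length of a witness

The witnesses in Example 1 and Proposition 1 consist of three events that exclude one another on $C$. One might hope that such triples, or lists of some other fixed length, always suffice. They do not, even though the condition $C$ is unrestricted.

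**Proposition 3.** *For every odd $m\ge3$, there is a finite, path-connected and weakly partitional agenda in which every witness lists at least $m$ distinct events.*

The proof is in Appendix B.

### 5.4 Countable additivity and stronger unanimity

For finite agendas, Theorem 2 is stated in exactly the model of Dietrich and List (2017). For infinite agendas, they require countable additivity, whereas Definition 1 requires only finite additivity.

The sufficiency parts of Theorems 1 and 2, with the agenda conditions defined here, remain valid under countable additivity. Their proofs evaluate the rule only at finitely supported profiles and use only the coherence of its outcomes. We do not claim necessity for infinite agendas under countable additivity.

Consensus preservation concerns only events of which everyone is certain. One could require more, namely that $F(P,\dots,P)=P$ for every $P\in\mathcal P$. The rule $F^{1/2}$ violates this requirement, and we leave the corresponding agenda characterization open.

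## Appendix A. Proof of Proposition 2

If $X$ is weakly partitional, Theorems 3 and 4 show that every rule in question is a mixture of dictatorships.

Suppose $X$ is not weakly partitional. If it is non-affine, the deterministic rules in question are dictatorships, by the theorem of Dokow and Holzman stated in Section 5.2. For $n=3$, Theorem 4 provides a rule that is not a mixture of them.

It remains to treat affine $X$. We identify worlds with their vectors in $W$. For $T\subseteq N$, put $\pi_T(a)=\sum_{i\in T}a_i \bmod 2$. The following fact is also due to Dokow and Holzman, and we include a short proof.

**Claim 1.** *Every independent and consensus-preserving deterministic rule is neutral, with $D=\pi_T$ for some $T$ of odd size.*

*Proof of the claim.* Neutrality follows from Lemma 6. Let $a,b,c\in\{0,1\}^n$ sum to $\mathbf 1$. By Lemmas 1, 4 and 5, we have $D(a)+D(b)+D(c)\ge1$.

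Suppose this sum is $2$, say $D(a)=D(b)=1$ and $D(c)=0$. Take $Z_1,\dots,Z_r$ and $\omega_1,\omega_2,\omega_3$ as in the proof of Lemma 4(1). Let the groups described by $a$, $b$ and $c$ report $\omega_1$, $\omega_2$ and $\omega_3$, respectively. The outcome is a world $z$ that lies outside $Z_1$ and $Z_2$ and inside every other $Z_l$. By affineness, $z+\omega_1+\omega_2$ modulo 2 is a world. It lies in every $Z_l$, a contradiction.

The sum is therefore odd. Hence $D(a+b)=1-D(c)\equiv D(a)+D(b)\pmod 2$ whenever $a$ and $b$ have disjoint supports. Thus $D=\pi_T$ for $T=\{i:D(e_i)=1\}$. Since $D(\mathbf 1)=1$, the size of $T$ is odd. □

Choose $n$ with $2^{n-1}>|W|+1$, and put $\varepsilon=1/|W|$. For each $T\subseteq N$ of odd size, define
$$\lambda_T=\frac{1+\varepsilon}{2^{n-1}}-\varepsilon\,1_{\{T=\{1\}\}},$$
and let $D=\sum_T\lambda_T\pi_T$. The weights sum to one, and $\lambda_{\{1\}}<0$.

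We verify that $D$ defines a randomized rule. Fix a profile $\omega_1,\dots,\omega_n\in W$. Over the two-element field, the map $T\mapsto\sum_{i\in T}\omega_i$ is an affine surjection from the odd subsets of $N$ onto the affine span $S\subseteq W$ of the profile. Its fibres have equal size. The weights $\lambda_T$ therefore give $\omega_1$ total weight
$$\frac{1+\varepsilon}{|S|}-\varepsilon\ge0,$$
and give every other point of $S$ weight $(1+\varepsilon)/|S|$. This is a probability on $W$. The probability it assigns to $A\in X$ is $D(1_A(\omega_1),\dots,1_A(\omega_n))$.

The resulting rule is neutral and consensus-preserving. The functions $1-2\pi_T$ are distinct characters of $\{0,1\}^n$, so they are linear independent. Consequently, $(\lambda_T)$ is the only way to write $D$ as a combination of the $\pi_T$ with weights summing to one. Since one weight is negative, Claim 1 shows that the rule is not a mixture of the deterministic rules in question. ∎

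## Appendix B. Proof of Proposition 3

Let $m\ge3$ be odd, and place $1,\dots,m$ on a cycle. A vector $(x,s,s')\in\{0,1\}^m\times\{0,1\}^2$ is a world in the following cases:

- $s=s'=0$, and $x$ is the indicator of an independent set of the cycle;
- $s=s'=1$, and $x$ is not constant;
- $s\neq s'$, with $x$ arbitrary.

The agenda consists of the events that specify the value of one coordinate. We write $x_j,s,s'$ for the events that the coordinate equals one, and $\bar x_j,\bar s,\bar s'$ for their complements.

**Claim 2.** *The agenda is path-connected and weakly partitional.*

*Proof of the claim.* The three sets
$$\{s,s',x_1,\dots,x_m\},\qquad\{s,s',\bar x_1,\dots,\bar x_m\},\qquad\{\bar s,\bar s',x_1,x_2\}$$
are minimally inconsistent. By Remark 2, the first two give $x_i\vdash^*\bar x_j$ and $\bar x_i\vdash^*x_j$ for $i\ne j$. As $m\ge3$, all the events $x_j$ and $\bar x_j$ can be reached from one another. The first set also gives $s\vdash^*\bar x_1$ and $x_1\vdash^*\bar s$. The third gives $\bar s\vdash^*\bar x_1$ and $x_1\vdash^*s$. The same holds for $s'$, so the agenda is path-connected.

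An independent set of the cycle has at most $(m-1)/2$ vertices, and every vertex belongs to one. Hence $(\bar s\cap\bar s';x_1,\dots,x_m)$ is a witness. □

Now take a nonempty condition $C$ and a list of fewer than $m$ distinct events, each of which meets $C$. Call a coordinate *free* if it takes both values on $C$, and *fixed* otherwise. Every world that has the right values on the fixed coordinates belongs to $C$.

It suffices to find two worlds in $C$ that differ on every free coordinate mentioned in the list. Each listed event then contains at least one of them, so one of the two belongs to at least half of the list, and the list is not a witness. The *opposite* of a vector is obtained by changing all its free coordinates.

**Case 1: $s$ and $s'$ are both free.** Take a vector with the fixed values and with $(s,s')=(0,1)$. Both it and its opposite have $s\ne s'$, so both are worlds in $C$.

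**Case 2: exactly one of $s,s'$ is free.** Some world in $C$ has $s=s'$. Its opposite has $s\ne s'$ and is therefore a world in $C$.

**Case 3: both are fixed, and $s\ne s'$.** Any world in $C$ and its opposite will do.

**Case 4: both are fixed at one.** If at most one coordinate is free, $C$ is closed under taking opposites. Otherwise, take a vector with the fixed values that is not constant on the free coordinates. Both it and its opposite are worlds in $C$.

**Case 5: both are fixed at zero.** Let $U$ be the set of vertices fixed at one. It is independent, and no free vertex is adjacent to it. Let $\Delta$ be the set of free vertices mentioned in the list. Since $\Delta$ omits a vertex of the cycle, it splits into two independent sets $\Delta_1$ and $\Delta_2$. The indicators of $U\cup\Delta_1$ and $U\cup\Delta_2$, together with $s=s'=0$, are worlds in $C$ that differ throughout $\Delta$.

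These cases are exhaustive, so every witness lists at least $m$ distinct events. ∎
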